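\documentclass[hidelinks]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rind}{r_{\mathrm{ind}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}

\title{The Erd\H{o}s--Szekeres exponent for induced Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be a fixed graph on $s$ vertices and $H$ a large graph on $t$ vertices. By the theorem of Erd\H{o}s and Szekeres, $r(F,H)\le t^{s-1}$. We prove that the induced Ramsey number of $F$ and $H$ is at most $t^{s+O(\sqrt s)}$, and at most $t^{s+O(\log^2 s)}$ if $F$ is complete. These exponents are asymptotically optimal. If $H$ is $d$-degenerate, then the main term $t^s$ can be replaced by $d^s$.
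\end{abstract}

\section{Introduction}

The \emph{Ramsey number} $r(F,H)$ is the least $N$ for which the edges of $K_N$ cannot be coloured blue and red without creating a blue $F$ or a red $H$. If $F$ has $s$ vertices and $H$ has $t$ vertices, then the argument of Erd\H{o}s and Szekeres~\cite{ES} gives
\begin{equation}\label{eq:ES}
    r(F,H)\le t^{s-1}.
\end{equation}
Brada\v{c}~\cite{Bradac} recently showed that this exponent is correct: for every fixed $s\ge3$,
\begin{equation}\label{eq:bradac}
    r(K_s,K_t)=t^{s-1-o(1)}.
\end{equation}

The \emph{induced Ramsey number} $\rind(F,H)$ is the least order of a graph $G$ in which every blue/red edge colouring yields a blue copy of $F$ or a red copy of $H$ that is induced in $G$. Its finiteness is a theorem of Deuber~\cite{Deuber}, Erd\H{o}s, Hajnal, and P\'osa~\cite{EHP}, and R\"odl~\cite{Rodl}. The basic quantitative question is how much the induced requirement costs. In the diagonal case, Arag\~ao, Campos, Dahia, Filipe, and Marciano~\cite{ACDFM} confirmed the conjecture of Erd\H{o}s that $\rind(H,H)\le 2^{O(t)}$, and Axenovich~\cite{Axenovich} has since obtained the bound $361^t$.

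We consider the setting of~\eqref{eq:bradac}, where $F$ is fixed and $H$ grows. In 1998, Kohayakawa, Pr\"omel, and R\"odl~\cite{KPR} established a quasi-polynomial bound in $t$ and conjectured a polynomial one. The first proofs of their conjecture, by Zhong, Kashima, and Mao~\cite{ZKM} and by Andrades, Campos, Filipe, and Kats~\cite{ACFK}, gave the exponent $O(s^2)$. Nenadov~\cite{Nenadov} and Yang~\cite{Yang} then proved that
\begin{equation}\label{eq:nenadov}
    \rind(F,H)\le (2t/s)^{Cs}
\end{equation}
for all $s\le t$, where $C$ is a large absolute constant ($C=10^8$ in~\cite{Yang}). This still allows induced Ramsey numbers to be a large power of the bound in~\eqref{eq:ES}.

We show that the exponents in the induced and ordinary problems are asymptotically equal. Moreover, the main term in our bound depends only on the degeneracy of $H$. Recall that $H$ is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours.

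\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every $s\ge 1$, all sufficiently large $t$, and all $1\le d\le t$. If $F$ is a graph on $s$ vertices and $H$ is a $d$-degenerate graph on $t$ vertices, then
$$
    \rind(F,H)\le d^{\,s}\,t^{C\sqrt s}.
$$
In particular, $\rind(F,H)\le t^{s+C\sqrt s}$ for every graph $H$ on $t$ vertices.
\end{theorem}

If $F$ is complete, the error term is only polylogarithmic in $s$.

\begin{theorem}\label{thm:clique}
There is an absolute constant $C$ such that the following holds for every $s\ge 2$, all sufficiently large $t$, and all $1\le d\le t$. If $H$ is a $d$-degenerate graph on $t$ vertices, then
$$
    \rind(K_s,H)\le d^{\,s}\,t^{C\log^2 s}.
$$
\end{theorem}

By~\eqref{eq:bradac} and Theorem~\ref{thm:main}, the best exponent in the Kohayakawa--Pr\"omel--R\"odl conjecture for $s$-vertex graphs is $(1+o(1))s$. The dependence on $d$ is also essentially optimal, since a $d$-degenerate graph $H$ containing $K_{d+1}$ has $\rind(K_s,H)\ge d^{s-1-o(1)}$.

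For sparse $H$ the improvement is more than a constant factor in the exponent. In the earlier bounds known to us, including those of Fox and Sudakov~\cite{FS} for degenerate graphs, the exponent of $t$ is at least linear in $\min\{s,d\}$. When $d=t^{o(1)}$, our theorems give $\rind(F,H)\le t^{O(\sqrt s)}$ and $\rind(K_s,H)\le t^{O(\log^2 s)}$.

Unlike~\eqref{eq:nenadov}, our results need $t$ to be large in terms of $s$, so they say nothing about the diagonal case. We also do not know whether the error terms in the exponents can be replaced by an absolute constant.

\paragraph{Proof overview.} We first construct a graph $\Gamma$ in which \emph{every} set $X$ of at least $t^{27}$ vertices contains an almost exact blow-up of $H$ with parts of size at least $|X|/t^{14}$. The exponents $27$ and $14$ are absolute, although the order of $\Gamma$ may be an arbitrarily large power of $t$. The graph is assembled from several independent sparse structures, which may prescribe different adjacencies for the same pair. We settle these conflicts using a tournament in which every small set of players is beaten by a single player. A constant proportion of $X$ is concentrated in only a few of the structures, and a structure beating all of them supplies the blow-up.

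The host $G$ is obtained from $\Gamma$ by deleting a random set of pairs of density $p=1/(5d)$. If a colouring of $G$ has no red induced $H$, then a greedy embedding shows that every large set $X$ contains two sets of size $|X|/t^{16}$ with blue density at least $p$ between them. This is the only property of the colouring that we use.

Each use of such a dense pair costs a factor $t^{O(1)}$, so we must embed many vertices of $F$ at a time. We split $F$ into a part with $a\approx\sqrt s$ vertices and a part with $b=s-a$ vertices, and join copies of the two parts across a dense pair. Lemma~\ref{lemma:join} does this at a cost of $p^{-a}t^{O(1)}$, where $p^{-a}$ is what $a$ steps of the Erd\H{o}s--Szekeres argument would cost. The nonedges between the parts cost nothing further. Each of the $a$ vertices has the required nonedges with probability at least $p^b$, and there are more than $p^{-b}$ candidates for it. This calculation treats the colouring as if it were fixed before the random deletion. An entropy argument shows that we may do so after passing to a subset of relative size $t^{-O(1)}$. About $\sqrt s$ joining steps give Theorem~\ref{thm:main}.

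For Theorem~\ref{thm:clique}, we count blue cliques by repeated doubling. The count is nearly that of a random graph of density $p$, so some clique has nearly the expected number of common neighbours.

\paragraph{Comparison with previous work.} The outline of the proof of Theorem~\ref{thm:main} comes from Nenadov~\cite{Nenadov}: a randomly thinned blow-up of $H$ with no red copy of $H$ contains a dense blue pair, across which two smaller blue graphs can be joined. His argument rebuilds the host at each step and joins copies using the Sauer--Shelah inequality. Both operations lose a constant factor in the exponent. We replace the first by the tournament construction and the second by Lemmas~\ref{lemma:entropy} and~\ref{lemma:load}.

Several ingredients are standard. Lemma~\ref{lemma:BR} is a version of a construction of Brown and R\"odl~\cite{BR}, also used in~\cite{KPR,Nenadov}. The tournaments are due to Erd\H{o}s~\cite{Erdos63}. Lemma~\ref{lemma:entropy} uses the pinning, or correlation rounding, method of Montanari~\cite{Montanari} and Raghavendra and Tan~\cite{RT}, and Lemma~\ref{lemma:load} uses dependent random choice~\cite{FSdrc}. Clique counts have recently been used to bound ordinary Ramsey numbers by Dragani\'c and Sudakov~\cite{DS} and by Chen and Lin~\cite{CL}.

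\paragraph{Conventions.} We write $\log$ for the base-two logarithm. The positive integers $s$ and $K$ are fixed, $t$ is sufficiently large in terms of them, and ``with high probability'' refers to $t\to\infty$. A \emph{$p$-random subset} contains each element independently with probability $p$.

\section{Dense pairs in every large set}

This section constructs the host and establishes the following property of its blue subgraphs. The parameter $t$ is always the order of $H$.

\begin{definition}
A graph $J$ is \emph{$p$-rich} if every $X\subseteq V(J)$ with $|X|\ge t^{27}$ contains disjoint sets $U$ and $W$ with
$$
    |U|,|W|\ge |X|/t^{16}\qquad\text{and}\qquad e_J(U,W)\ge p|U||W|.
$$
\end{definition}

\begin{lemma}\label{lemma:host}
Let $H$ be a $d$-degenerate graph on $t$ vertices, where $1\le d\le t$, let $p=1/(5d)$, and let $N\le t^K$. There is a graph $\Gamma$ on $[N]$ such that, with high probability, the random graph $D\sim G(N,p)$ has the following property. In every blue/red colouring of $G=\Gamma\setminus D$ with no red induced copy of $H$, the blue graph is $p$-rich.
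\end{lemma}

We begin with a small graph that contains $H$ in all of its moderately dense subsets.

\begin{lemma}\label{lemma:BR}
For every graph $H$ on $t$ vertices there is a graph $H^*$ on $T\le4t^8$ vertices in which every set of at least $T/t^2$ vertices contains an induced copy of $H$.
\end{lemma}
\begin{proof}
Take a prime $q\in[t^4,2t^4]$ and let $V(H^*)=\mathbb F_q^2$. For each of the $q^2$ nonvertical lines $\Lambda$, independently choose a uniformly random map $\phi_\Lambda\colon\Lambda\to V(H)$. Join two points if they lie on such a line $\Lambda$ and their images under $\phi_\Lambda$ are adjacent.

Fix a set $S$ of at least $q^2/t^2$ points. A random nonvertical line contains a given point with probability $1/q$, and two given points with probability at most $1/q^2$. Hence the size of its intersection with $S$ has mean at least $t^2$ and variance at most its mean. By Chebyshev's inequality, at least $q^2/2$ lines $\Lambda$ satisfy $|S\cap\Lambda|\ge t^2/2$. For each of them, $\phi_\Lambda(S\cap\Lambda)\ne V(H)$ with probability at most $te^{-t/2}\le1/16$. Thus $S$ contains no induced $H$ with probability at most $4^{-q^2}$, and there are at most $2^{q^2}$ sets $S$.
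\end{proof}

Suppose that $V(H)=[t]$ and that $X_1,\dots,X_t$ are disjoint vertex sets in a graph $\Gamma$. For $i\ne j$, we call a pair $x\in X_i$, $y\in X_j$ \emph{faulty} if exactly one of $xy\in E(\Gamma)$ and $ij\in E(H)$ holds.

\begin{lemma}\label{lemma:blowup}
For every graph $H$ on $[t]$ and every $N\le t^K$, there is a graph $\Gamma$ on $[N]$ with the following property. Every set $X$ of at least $t^{27}$ vertices contains disjoint sets $X_1,\dots,X_t$, each of size at least $|X|/t^{14}$, such that for all $i\ne j$ every vertex of $X_i$ forms a faulty pair with at most $|X_j|/t^3$ vertices of $X_j$.
\end{lemma}
\begin{proof}
Fix a tournament on $[L]$, where $L=L(K)\ge2K+2$, in which for every set $S$ of at most $2K$ elements some $\ell\notin S$ beats all elements of $S$. A random tournament has this property when $L$ is large~\cite{Erdos63}. We call the elements of $[L]$ \emph{levels}. Let $H^*$ be given by Lemma~\ref{lemma:BR}, and set
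$$
    \Sigma=[t^5]\times V(H^*),\qquad \sigma=|\Sigma|=t^5T\le4t^{13}.
$$
Give each $v\in[N]$ independent uniformly random labels $\lambda_1(v),\dots,\lambda_L(v)\in\Sigma$.

Consider $K+1$ disjoint pairs of levels $\{\ell_j,\ell_j'\}$ and sets $C_j\subseteq\Sigma^2$ of size at most $\sigma^2/t$. A vertex $v$ satisfies
\begin{equation}\label{eq:cells}
    (\lambda_{\ell_j}(v),\lambda_{\ell'_j}(v))\in C_j\qquad\text{for all }1\le j\le K+1
\end{equation}
with probability at most $t^{-K-1}$. So the probability that at least $\sigma^2$ vertices satisfy~\eqref{eq:cells} is at most $(Nt^{-K-1})^{\sigma^2}\le t^{-\sigma^2}$. There are at most $L^{2K+2}2^{(K+1)\sigma^2}$ choices of the pairs and sets. We may therefore fix the labels so that, for every such choice, fewer than $\sigma^2$ vertices satisfy~\eqref{eq:cells}.

\paragraph{The graph.} Two vertices $u,v$ \emph{meet at level $\ell$} if $\lambda_\ell(u)$ and $\lambda_\ell(v)$ have the same first coordinate. Suppose that, among the levels at which they meet, there is a level $\ell$ that beats all the others. Then $\ell$ is unique, and we join $u$ and $v$ exactly when the second coordinates of $\lambda_\ell(u)$ and $\lambda_\ell(v)$ are adjacent in $H^*$. If there is no such level, $u$ and $v$ are nonadjacent. This defines $\Gamma$.

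\paragraph{Choosing a level.} Let $|X|\ge t^{27}$. The labels at any two levels partition $X$ into $\sigma^2$ cells. Call a cell \emph{heavy} if it has more than $t|X|/\sigma^2$ vertices. Each pair of levels has at most $\sigma^2/t$ heavy cells. For $v\in X$, let $M_v$ be the graph on $[L]$ consisting of the pairs of levels for which the cell of $v$ is heavy.

By the choice of the labels, at most $L^{2K+2}\sigma^2\le|X|/2$ of the graphs $M_v$ have a matching of size $K+1$. Each of the others has a vertex cover of size at most $2K$. Writing $c=2^{-L-1}$, we obtain $X'\subseteq X$ with $|X'|\ge c|X|$ and a set $S$ of at most $2K$ levels that is a vertex cover of $M_v$ for every $v\in X'$. Choose $\ell\notin S$ that beats all of $S$. For every $\ell'\notin S\cup\{\ell\}$,
\begin{equation}\label{eq:light}
    \text{each cell of the pair $\{\ell,\ell'\}$ contains at most $t|X|/\sigma^2$ vertices of $X'$.}
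\end{equation}

\paragraph{Finding the blow-up.} At least one such $\ell'$ exists. Summing~\eqref{eq:light} over the labels at level $\ell'$ shows that each label at level $\ell$ is carried by at most $t|X|/\sigma$ vertices of $X'$. Call a label \emph{popular} if at least $c|X|/(2\sigma)$ vertices of $X'$ carry it at level $\ell$. Popular labels account for at least $c|X|/2$ vertices, so there are at least $c\sigma/(2t)\ge\sigma/t^2$ of them. Some $T/t^2$ of these share their first coordinate. By Lemma~\ref{lemma:BR}, we can choose $t$ of those whose second coordinates induce $H$. Let $X_i$ consist of the vertices of $X'$ carrying the label that corresponds to $i\in V(H)$. Then $|X_i|\ge c|X|/(2\sigma)\ge|X|/t^{14}$.

Let $x\in X_i$ and $y\in X_j$ with $i\ne j$. These vertices meet at level $\ell$, which beats all of $S$. Hence the pair can be faulty only if they also meet at a level $\ell'\notin S\cup\{\ell\}$. Given $x$ and $\ell'$, the vertices $y\in X_j$ for which this happens lie in $T$ cells of the pair $\{\ell,\ell'\}$. By~\eqref{eq:light}, the number of faulty pairs between $x$ and $X_j$ is at most
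$$
    LT\cdot\frac{t|X|}{\sigma^2}=\frac{L|X|}{t^4\sigma}\le\frac{2L}{ct^4}|X_j|\le\frac{|X_j|}{t^3},
$$
as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:host}]
Label $V(H)=[t]$ so that every vertex has at most $d$ earlier neighbours, and take $\Gamma$ from Lemma~\ref{lemma:blowup}. For disjoint sets with $t^2\le|U|\le|W|$, Chernoff's inequality gives
$$
    \Pr\bigl[e_D(U,W)\ge2p|U||W|\bigr]\le e^{-p|U||W|/3}\le e^{-t|W|/15}.
$$
Since $N\le t^K$, with high probability this event occurs for no such $U$ and $W$. Fix such a $D$, a colouring of $G$ with blue graph $J$, and a set $X$ with $|X|\ge t^{27}$. Suppose that $X$ has no pair $U,W$ as in the definition of $p$-richness. We find a red induced copy of $H$.

Let $X_1,\dots,X_t\subseteq X$ be given by Lemma~\ref{lemma:blowup}. For $i\ne j$, our assumption on $X$ implies that fewer than $|X_i|/(10t)$ vertices of $X_i$ have at least $p|X_j|$ $J$-neighbours in $X_j$. By the choice of $D$, fewer than $|X_i|/(10t)$ have at least $2p|X_j|$ $D$-neighbours in $X_j$. Call a vertex of $X_i$ \emph{exceptional} if it has one of these properties for some $j\ne i$. At most $|X_i|/5$ vertices of $X_i$ are exceptional.

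We choose nonexceptional vertices $x_j\in X_j$ for $j=1,\dots,t$ in turn. We require that $x_ix_j$ is not faulty for any $i<j$, and that $x_ix_j\notin J\cup D$ whenever $i<j$ and $ij\in E(H)$. The proportion of $X_j$ that is excluded is at most
$$
    \frac15+\frac{t}{t^3}+3pd=\frac45+\frac1{t^2}<1.
$$
So the choice is always possible, and $x_1,\dots,x_t$ induce a red copy of $H$ in $G$.
\end{proof}

\section{Joining subgraphs via entropy}

Let $J$ and $D$ be edge-disjoint graphs on the same vertex set. A \emph{copy of $F$ in $(J,D)$} is an injective map on $V(F)$ that sends edges into $J$ and nonedges into $D$. If $J$ is the blue graph in a colouring of $\Gamma\setminus D$, then such a copy is blue and induced. A vertex set is \emph{$r$-universal} if it contains a copy in $(J,D)$ of every graph on $r$ vertices.

Throughout this section, $1/(5t)\le p\le1/5$. We call a tuple of positive integers $(a,b,n_a,n_b,n)$ \emph{admissible} if $a+b\le s$,
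\begin{equation}\label{eq:adm0}
    n\ge t^3p^{-b}n_a,
\end{equation}
and at least one of the following holds:
\begin{align}
    &a=1\quad\text{and}\quad n\ge t^2p^{-1}n_b; \label{eq:adm1}\\
    &b\ge4\quad\text{and}\quad n^{1-4/b}\ge t^5p^{-a}\,n_a^{a/h}\,n_b,\quad\text{where }h=\lfloor b/4\rfloor. \label{eq:adm2}
\end{align}
When we use~\eqref{eq:adm2}, both $n^{4/b}$ and $n_a^{a/h}$ will be $t^{O(1)}$, so it will amount to $n\ge t^{O(1)}p^{-a}n_b$.

\begin{lemma}\label{lemma:join}
Let $N\le t^K$. With high probability, $D\sim G(N,p)$ has the following property. Let $J$ be a graph on $[N]$ that is edge-disjoint from $D$, let $Y\subseteq[N]$ satisfy $e_J(Y)\ge p|Y|^2/4$, and put $n=\lfloor|Y|/t^{13}\rfloor$. Suppose that $(a,b,n_a,n_b,n)$ is admissible, that every $n_a$-subset of $Y$ is $a$-universal, and that every $n_b$-subset of $Y$ is $b$-universal. Then $Y$ is $(a+b)$-universal.
\end{lemma}

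The proof has three ingredients. The first deals with the dependence of $J$ on $D$. It says that any rule for choosing $J$ often behaves, on a smaller vertex set, as if the blue edges had been fixed in advance.

\begin{lemma}\label{lemma:entropy}
Let $0<\varepsilon\le1/4$, let $n\ge1$ be an integer, and let $Y$ be a set of $m\ge2n/\varepsilon^2$ vertices. Let $\cD$ be a family of graphs on $Y$ whose probability under $G(m,p)$ is at least $e^{-\varepsilon m^2}$. For each $D\in\cD$, let $J_D$ be a graph on $Y$ with at least $pm^2/4$ edges that is edge-disjoint from $D$.

Then there are disjoint $n$-sets $U,W\subseteq Y$, a graph $D_0\in\cD$, and a set $B\subseteq U\times W$ with $|B|\ge pn^2/4$ such that the following holds. For a $p$-random subset $E$ of $U\times W$, with probability at least
$$
    \exp\bigl(-4(28\varepsilon n^2+1)/p\bigr)
$$
there is $D\in\cD$ for which $(J_D,D)$ agrees with $(J_{D_0},D_0)$ inside $U$ and inside $W$, and equals $(B\setminus E,E)$ between $U$ and $W$.
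\end{lemma}
\begin{proof}
We write $\Ent$ for entropy and $\KL$ for relative entropy, both with natural logarithms. If $\mu$ is a distribution with marginals $\mu_e$, and $\rho$ is a product distribution with factors $\rho_e$, then
\begin{equation}\label{eq:KL}
    \KL(\mu\,\|\,\rho)=\Bigl(\sum_e\Ent(\mu_e)-\Ent(\mu)\Bigr)+\sum_e\KL(\mu_e\,\|\,\rho_e),
\end{equation}
and the term in parentheses is nonnegative.

Sample $D$ from $G(m,p)$ conditioned on $\cD$. For each pair $e$, let $Z_e$ record whether $e$ lies in $J_D$, in $D$, or in neither. Independently, take a uniformly random ordering $v_1,\dots,v_m$ of $Y$. Let $\cP_\ell$ consist of this ordering and the values $Z_e$ for all pairs $e$ that meet $\{v_1,\dots,v_\ell\}$. For $0\le\ell\le m-2$, set
$$
    \eta(\ell)=\Ent(Z_{v_{m-1}v_m}\mid\cP_\ell).
$$
This function is nonincreasing and takes values in $[0,\ln3]$. Since $2n\lceil1/\varepsilon\rceil\le m-2$, there is $\ell\le2n/\varepsilon\le\varepsilon m$ with $\eta(\ell)-\eta(\ell+2n)\le2\varepsilon$. Let
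$$
    U=\{v_{\ell+1},\dots,v_{\ell+n}\},\qquad W=\{v_{\ell+n+1},\dots,v_{\ell+2n}\},\qquad S=U\cup W,
$$
and write $Z_S$ for the list of all $Z_e$ with $e\subseteq S$.

Fix a pair $e\subseteq S$. Every other pair in $S$ meets $S\setminus e$. By the symmetry of the ordering, the entropy of $Z_e$ given $\cP_\ell$ and all the other entries of $Z_S$ is therefore at least $\eta(\ell+2n-2)\ge\eta(\ell)-2\varepsilon$. The chain rule gives
\begin{equation}\label{eq:tc}
    \sum_{e\subseteq S}\Ent(Z_e\mid\cP_\ell)-\Ent(Z_S\mid\cP_\ell)\le4\varepsilon n^2.
\end{equation}

The law of $D$ has relative entropy at most $\varepsilon m^2$ with respect to $G(m,p)$. Conditioning on $\cP_\ell$ increases this, in expectation, by the mutual information of $D$ and $\cP_\ell$, which is at most $\ell m\ln3\le2\varepsilon m^2$. At least $m^2/4$ pairs avoid $v_1,\dots,v_\ell$. By~\eqref{eq:KL} and symmetry, each pair $e\subseteq S$ satisfies
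\begin{equation}\label{eq:marg}
    \Ex\,\KL\bigl(\operatorname{law}(\one_{e\in D}\mid\cP_\ell)\,\big\|\,\operatorname{Bernoulli}(p)\bigr)\le12\varepsilon.
\end{equation}

Let $\mu$ be the law of $(\cP_\ell,Z_S)$. We define a second law $\rho$, under which $\cP_\ell$ has the same distribution. Given $\cP_\ell$, let $E^*$ be a $p$-random set of pairs in $S$. Independently, let $B^*$ contain each pair $e\subseteq S$ independently with probability $\Pr[e\in J_D\mid e\notin D,\cP_\ell]$, taken to be $0$ if undefined. Read off $Z_S$ from $(B^*\setminus E^*,E^*)$ in place of $(J_D,D)$.

Given $\cP_\ell$, the law $\rho$ is a product. Given also whether $e$ is deleted, $Z_e$ has the same distribution under $\mu$ and $\rho$. Hence \eqref{eq:KL}, \eqref{eq:tc} and~\eqref{eq:marg} imply
$$
    \KL(\mu\,\|\,\rho)\le4\varepsilon n^2+2n^2\cdot12\varepsilon=28\varepsilon n^2.
$$

Let $\cE$ be the set of outcomes in the support of $\mu$ with at least $pn^2/4$ edges of $J_D$ between $U$ and $W$. The expected density of $J_D$ between $U$ and $W$ is at least $p/2$, so $\mu(\cE)\ge p/4$. The data processing inequality gives $\mu(\cE)\ln(1/\rho(\cE))\le\KL(\mu\,\|\,\rho)+\ln2$, and therefore
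$$
    \rho(\cE)\ge\exp\bigl(-4(28\varepsilon n^2+1)/p\bigr).
$$
By averaging, we can fix $\cP_\ell$, $B^*$, and the parts of $E^*$ inside $U$ and inside $W$, so that the conditional probability of $\cE$ is at least this large. What remains random is $E=E^*\cap(U\times W)$. Put $B=B^*\cap(U\times W)$. Since $\cE$ is still possible, $|B|\ge pn^2/4$. Every outcome in $\cE$ comes from a member of $\cD$, and we let $D_0$ be a member that gives one of the remaining outcomes in $\cE$.
\end{proof}

The second ingredient is Janson's inequality for patterns that prescribe both present and absent elements. The reduction to the usual form is a comparison argument in the style of McDiarmid~\cite{McDiarmid}. For sets $T$ and $T'$, let
$$
    \kappa(T,T')=\begin{cases}p^{-|T\cap T'|}&\text{if }T\cap T'\ne\emptyset,\\0&\text{otherwise.}\end{cases}
$$
For a distribution $\nu$ on sets, let $\Delta(\nu)=\Ex\,\kappa(T,T')$, where $T$ and $T'$ are independent with law $\nu$.

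\begin{lemma}\label{lemma:janson}
Let $\cT$ be a family of nonempty subsets of a finite set $\Omega$, all of the same size, and let $f(T)\subseteq T$ for each $T\in\cT$. Let $\nu$ be a distribution on $\cT$, and let $E$ be a $p$-random subset of $\Omega$. Then
$$
    \Pr\bigl[E\cap T\ne f(T)\text{ for all }T\in\cT\bigr]\le\exp\Bigl(-\frac1{2\Delta(\nu)}\Bigr).
$$
\end{lemma}
\begin{proof}
Say that $T$ is \emph{matched} if $E\cap T=f(T)$. Fix $e\in\Omega$ and add $e$ to $f(T)$ for every $T$ containing $e$. We claim that the probability of a match does not increase. Condition on $E\setminus\{e\}$. If a set avoiding $e$ is matched, or if no set is matched away from $e$, nothing changes. Otherwise a match had probability at least $\min\{p,1-p\}=p$, and now has probability exactly $p$.

We may thus assume that $f(T)=T$ for all $T$. By continuity, we may also assume that $\nu$ is uniform on a list $T_1,\dots,T_M$, possibly with repetitions. The expected number of $i$ with $T_i\subseteq E$ is $\lambda=Mp^{|T_1|}$. The sum of $\Pr[T_i\cup T_j\subseteq E]$ over ordered pairs $(i,j)$ with $T_i\cap T_j\ne\emptyset$, including $i=j$, is $\lambda^2\Delta(\nu)$. The result follows from Janson's inequality~\cite[Theorem~2.14]{JLR}.
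\end{proof}

The third ingredient provides a distribution to which Lemma~\ref{lemma:janson} can be applied.

\begin{lemma}\label{lemma:load}
Let $(a,b,n_a,n_b,n)$ be admissible, let $|U|=|W|=n$, and let $B\subseteq U\times W$ satisfy $|B|\ge pn^2/4$. Let $\cA\subseteq\binom Ua$ have a member in every $n_a$-subset of $U$, and let $\cQ\subseteq\binom Wb$ have a member in every $n_b$-subset of $W$. If $a=1$, assume that $\cA$ contains all singletons. Then the family
$$
    \cT=\{A\times Q\subseteq B\;:\;A\in\cA,\ Q\in\cQ\}
$$
carries a distribution $\nu$ with $\Delta(\nu)\le t^4/n^2$.
\end{lemma}
\begin{proof}
We deduce the lemma from the following statement.

\begin{claim}\label{claim:load}
Let $A'\times Q'$ be a random set, with $A'\in\binom Ua$ and $Q'\in\binom Wb$. Then some $T\in\cT$ satisfies $\Ex\,\kappa(T,A'\times Q')\le t^4/n^2$.
\end{claim}

The claim shows that $\cT$ is nonempty. Let $\nu$ minimise $\Delta$ among distributions on $\cT$. Moving a small amount of mass to any $T\in\cT$ cannot decrease $\Delta$, so $\Delta(\nu)\le\Ex_{T'\sim\nu}\,\kappa(T,T')$. Applying the claim to $\nu$ then proves the lemma. It remains to prove the claim.

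\paragraph{Small overlaps.} Put $\tau=p^{b/2}$. Choose independent uniformly random sets $U'\subseteq U$ and $W'\subseteq W$ of sizes $\lfloor\tau n\rfloor\ge\tau n/2$ and $\lfloor pn\rfloor\ge pn/2$. For $x\in U'$, $y\in W'$ and $A\in\binom Ua$, define
\begin{align*}
    g(x,y)&=\Ex_{A',Q'}\Bigl[\one_{x\in A',\,y\in Q'}\;\tau^{1-|A'\cap U'|}\,p^{-|Q'\cap W'|}\Bigr],\\
    \omega(A)&=\Ex_{A'}\,p^{-b|A\cap A'|}\ge1.
\end{align*}
Averaging over $U'$ and $W'$ gives
$$
    \Ex\sum_{x\in U',\,y\in W'}g(x,y)\le\sum_{i,j\ge1}\binom ai\binom bj\tau^ip^j\cdot ij\,\tau^{1-i}p^{-j}\le s^22^s\tau.
$$
Let $B'$ consist of the pairs in $B\cap(U'\times W')$ with $g(x,y)\le t^3/n^2$. The expected density of $B'$ in $U'\times W'$ is at least $p/4-4s^22^s/(pt^3)\ge p/8$. Hence, with probability at least $p/16$, its density is at least $\gamma:=p/16$.

Since $n\ge p^{-b}$, the average of $\omega(A)$ over $\binom Ua$ is at most $\sum_{i\ge0}\binom ai(a/n)^ip^{-bi}\le(1+a)^a$. By Markov's inequality,
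\begin{equation}\label{eq:omega}
    \sum_{A\in\binom{U'}a}\omega(A)\le t^2|U'|^a
\end{equation}
fails with probability at most $(1+a)^a/t^2<p/16$. Fix $U'$ and $W'$ such that $B'$ has density at least $\gamma$ and~\eqref{eq:omega} holds.

Consider any $A\times Q\subseteq B'$ with $|A|=a$ and $|Q|=b$. Write $i=|A\cap A'|$ and $j=|Q\cap Q'|$. If $i,j\ge1$, and either $i=1$ or $j\le b/2$, then $p^{-ij}\le\tau^{1-i}p^{-j}$. The contribution of these outcomes to $\Ex\,\kappa(A\times Q,A'\times Q')$ is thus at most the sum of $g$ over $A\times Q$. It follows that
\begin{equation}\label{eq:split}
    \Ex\,\kappa(A\times Q,A'\times Q')\le\frac{ab\,t^3}{n^2}+\Ex\bigl[p^{-bi}\,\one_{i\ge2,\ j>b/2}\bigr].
\end{equation}
If~\eqref{eq:adm1} holds, the last term vanishes. In that case some $x\in U'$ has at least $\gamma|W'|\ge n_b$ neighbours in $B'$. We take $A=\{x\}$ and any $Q\in\cQ$ among these neighbours, which proves the claim. From now on, assume~\eqref{eq:adm2}.

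\paragraph{Choosing $A$.} For $A\in\binom{U'}a$, let $P(A)\subseteq W'$ be its common neighbourhood in $B'$, and put $\delta(A)=|P(A)|/|W'|$. Choose $h$ independent uniformly random vertices of $W'$, and let $X\subseteq U'$ be their common neighbourhood in $B'$. By convexity, $\Ex|X|\ge\gamma^h|U'|$, so $|X|\ge\gamma^h|U'|/2$ with probability at least $\gamma^h/2$. Also $\Pr[A\subseteq X]=\delta(A)^h$. Using~\eqref{eq:omega}, we can fix $X$ with
$$
    |X|\ge\frac{\gamma^h|U'|}2\qquad\text{and}\qquad\sum_{A\in\binom Xa}\frac{\omega(A)}{\delta(A)^h}\le\frac{2t^2|U'|^a}{\gamma^h}.
$$
By~\eqref{eq:adm0}, $|X|\ge16^{-h}p^{3b/4}n/4\ge n_a$. Double counting shows that $X$ contains at least $\binom{|X|}a/\binom{n_a}a\ge(|X|/n_a)^a$ members of $\cA$. One of them satisfies
$$
    \frac{\omega(A)}{\delta(A)^h}\le2^{a+1}t^2\gamma^{-h(a+1)}n_a^a.
$$
For this $A$, the bounds $|W'|\ge pn/2$ and $p\ge1/(5t)$, followed by~\eqref{eq:adm2}, give
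\begin{equation}\label{eq:pages}
    |P(A)|\ge\omega(A)^{1/h}\,\frac{p^an}{t^5\,n_a^{a/h}}\ge\omega(A)^{1/h}\,n^{4/b}\,n_b.
\end{equation}

\paragraph{Choosing $Q$.} Take a uniformly random $n_b$-subset of $P(A)$ and a member $Q$ of $\cQ$ inside it. For each fixed $Q'$, \eqref{eq:pages} and $h\le b/2$ imply
$$
    \Pr\bigl[|Q\cap Q'|>b/2\bigr]\le2^b\Bigl(\frac{n_b}{|P(A)|}\Bigr)^{b/2}\le\frac{2^b}{\omega(A)\,n^2}.
$$
By the definition of $\omega(A)$, the last term in~\eqref{eq:split} is at most $2^b/n^2$ on average over $Q$. For some $Q$, the right-hand side of~\eqref{eq:split} is therefore at most $t^4/n^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:join}]
Put $\varepsilon=t^{-6}$. Admissibility forces $n\ge t^3$, so we only need to consider sets $Y$ of size $m\ge t^{16}$. Fix such a set, the integers $a$ and $b$, and a graph $F$ on $a+b$ vertices. Split $F$ into induced subgraphs $F_1$ and $F_2$ on $a$ and $b$ vertices. Let $\cD$ be the family of graphs $D$ on $Y$ for which some graph $J_D$ on $Y$ satisfies the hypotheses of the lemma, for some $n_a$ and $n_b$, while $(J_D,D)$ has no copy of $F$.

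It suffices to show that $\cD$ has probability less than $e^{-\varepsilon m^2}$. Indeed, the number of choices for $a$, $b$ and $F$ is bounded in terms of $s$, and $\sum_{m\ge t^{16}}N^me^{-\varepsilon m^2}=o(1)$.

Suppose that $\cD$ has probability at least $e^{-\varepsilon m^2}$. Since $m\ge t^{13}n\ge2n/\varepsilon^2$, Lemma~\ref{lemma:entropy} provides $U$, $W$, $D_0$ and $B$. Let $\cA$ and $\cQ$ be the families of vertex sets of copies of $F_1$ in $U$ and of $F_2$ in $W$, both with respect to $(J_{D_0},D_0)$. Fix one copy on each such set. Because $D_0\in\cD$, Lemma~\ref{lemma:load} applies and gives $\cT$ and $\nu$.

For $T=A\times Q\in\cT$, let $f(T)\subseteq T$ consist of the pairs corresponding to nonedges of $F$. If $E\cap T=f(T)$, then all other pairs of $T$ lie in $B\setminus E$, and the two copies combine to a copy of $F$. In this case there is no $D\in\cD$ as in the conclusion of Lemma~\ref{lemma:entropy}. Comparing that lemma with Lemma~\ref{lemma:janson}, we obtain
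$$
    \frac{n^2}{2t^4}\le\frac{4(28\varepsilon n^2+1)}p\le\frac{560n^2}{t^5}+20t.
$$
This is false for large $t$, as $n\ge t^3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We apply Lemma~\ref{lemma:join} repeatedly inside a single host. When $r$ vertices remain to be embedded, we split off about $\sqrt r/3$ of them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $p=1/(5d)$, $C_0=10^7$, and
$$
    N_r=\bigl\lceil p^{-r}t^{C_0\sqrt r}\bigr\rceil\le2p^{-r}t^{C_0\sqrt r}\qquad(1\le r\le s).
$$
Let $N=N_s$. Then $N\le d^st^{(C_0+1)\sqrt s}$, and so $N\le t^K$ for some $K$ depending only on $s$. Take $\Gamma$ from Lemma~\ref{lemma:host}, and fix $D$ satisfying the conclusions of Lemmas~\ref{lemma:host} and~\ref{lemma:join}. Consider a colouring of $G=\Gamma\setminus D$ with no red induced $H$. Its blue graph $J$ is $p$-rich and edge-disjoint from $D$.

We prove by induction on $r\le s$ that every set of $N_r$ vertices is $r$-universal. The case $r=s$ gives a blue induced copy of $F$, and hence the theorem.

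The case $r=1$ is trivial. Let $r\ge2$ and $|X|=N_r$. By $p$-richness and averaging, $X$ contains two disjoint sets of size exactly $\lceil|X|/t^{16}\rceil$ with blue density at least $p$ between them. Their union $Y$ satisfies $e_J(Y)\ge p|Y|^2/4$, and $n=\lfloor|Y|/t^{13}\rfloor$ satisfies
\begin{equation}\label{eq:n}
    p^{-r}t^{C_0\sqrt r-29}\le n\le N_r.
\end{equation}
Put $a=1$ if $r\le10^{10}$ and $a=\lfloor\sqrt r/3\rfloor$ otherwise, and let $b=r-a$. By Lemma~\ref{lemma:join} and the induction hypothesis, it is enough to check that $(a,b,N_a,N_b,n)$ is admissible.

Since $a\le r/2$, we have $C_0(\sqrt r-\sqrt a)\ge33$, so~\eqref{eq:adm0} follows from~\eqref{eq:n}. If $r\le10^{10}$, then $C_0(\sqrt r-\sqrt{r-1})\ge C_0/(2\sqrt r)\ge50$, which gives~\eqref{eq:adm1}.

Now let $r>10^{10}$. Then $a\ge10^4$, $b\ge r/2$, and $h=\lfloor b/4\rfloor\ge r/8\ge a^2$. Using $p^{-1}\le5t$, we get
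$$
    N_a^{a/h}\le N_a^{1/a}\le t^{2+C_0/100}\qquad\text{and}\qquad n^{4/b}\le N_r^{8/r}\le t^{9+C_0/100}.
$$
Consequently,
$$
    t^5p^{-a}N_a^{a/h}N_b\,n^{4/b}\le p^{-r}\,t^{C_0\sqrt b+17+C_0/50}.
$$
Finally,
$$
    C_0(\sqrt r-\sqrt b)\ge\frac{C_0a}{2\sqrt r}\ge\frac{C_0}7\ge46+\frac{C_0}{50}.
$$
Together with~\eqref{eq:n}, these inequalities give~\eqref{eq:adm2}.
\end{proof}

\section{Proof of Theorem~\ref{thm:clique}}

A blue clique is automatically induced, so it suffices to find $K_s$ in a $p$-rich graph $J$, where $1/(5t)\le p\le1/5$. For $X\subseteq V(J)$, let $k_a(X)$ be the number of ordered $a$-cliques of $J$ in $X$. We first show that this number is close to what a random graph of density $p$ would give.

\begin{lemma}\label{lemma:count}
Let $J$ be $p$-rich and let $a=2^i$ for an integer $i\ge0$. Put
$$
    c_a=p^{\binom a2}t^{-17ai}\qquad\text{and}\qquad m_a=p^{-2a}t^{27i^2}.
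$$
Then $k_a(X)\ge c_a|X|^a$ whenever $|X|\ge m_a$.
\end{lemma}
\begin{proof}
The statement is trivial for $a=1$. Suppose that it holds for $a$. Then $k_a(Y)\ge c_a(|Y|^a-m_a^a)$ for all sets $Y$, regardless of their size. Let $|X|\ge m_{2a}$, and take $U,W\subseteq X$ from the definition of $p$-richness. Both sets have size at least
\begin{equation}\label{eq:sides}
    m_{2a}/t^{16}=m_a\,p^{-2a}\,t^{54i+11}\ge4m_a\,p^{-a}c_a^{-1/a}.
\end{equation}
Write $N_U$ and $N_W$ for common neighbourhoods in $U$ and $W$, and let $A$ range over the ordered $a$-cliques in $U$. By double counting, the induction hypothesis and two applications of convexity,
$$
    \sum_A|N_W(A)|^a=\sum_{\mathbf w\in W^a}k_a(N_U(\mathbf w))\ge c_a\,p^{a^2}|U|^a|W|^a-c_a|W|^am_a^a.
$$
Applying the induction hypothesis inside each $N_W(A)$ now gives
$$
    k_{2a}(X)\ge\sum_Ak_a(N_W(A))\ge c_a\Bigl(c_a\,p^{a^2}|U|^a|W|^a-c_a|W|^am_a^a-|U|^am_a^a\Bigr).
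$$
By~\eqref{eq:sides}, each subtracted term is at most a quarter of the first term. Hence
$$
    k_{2a}(X)\ge\tfrac12\,c_a^2\,p^{a^2}t^{-32a}|X|^{2a}\ge c_{2a}|X|^{2a},
$$
since $c_{2a}=c_a^2\,p^{a^2}t^{-34a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Set $p=1/(5d)$ and $M_r=p^{-r}t^{272\log^2r}$. Since $\lceil M_s\rceil\le d^st^{273\log^2s}$, Lemma~\ref{lemma:host} reduces the theorem to the following statement: for $1\le r\le s$, every set $X$ of at least $M_r$ vertices in a $p$-rich graph contains $K_r$.

We use induction on $r$, the case $r=1$ being trivial. If $r\in\{2,3\}$, put $a=2$. If $r\ge4$, let $a$ be the power of two with $r/4<a\le r/2$. In both cases $M_r\ge m_a$. As $a\ge2$, Lemma~\ref{lemma:count} gives
$$
    \prod_{j=1}^{a-1}\frac{k_{j+1}(X)}{k_j(X)\,|X|}=\frac{k_a(X)}{|X|^a}\ge c_a\ge\prod_{j=1}^{a-1}\bigl(p\,t^{-68(\log a)/a}\bigr)^j.
$$
The ratio $k_{j+1}(X)/k_j(X)$ is the average number of common neighbours in $X$ of a $j$-clique in $X$. Thus, for some $1\le j<a$, there is a $j$-clique in $X$ whose common neighbourhood $X'\subseteq X$ satisfies
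$$
    |X'|\ge|X|\,p^j\,t^{-68j(\log a)/a}\ge M_r\,p^j\,t^{-272j(\log r)/r}\ge M_{r-j}.
$$
The last inequality holds because
$$
    \log^2r-\log^2(r-j)\ge\log r\cdot\log\frac r{r-j}\ge\frac{j\log r}r.
$$
By induction $X'$ contains $K_{r-j}$, which together with the $j$-clique forms $K_r$.
\end{proof}

\end{document}
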